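\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\p}{\partial}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf Quantum entropy of extremal regular black holes\\[2mm]
and a sharp bound on the logarithmic correction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{12mm}
\centerline{\bf Abstract}
\vspace{5mm}

We carry the entropy function approach to one loop for Einstein gravity coupled to any nonlinear electrodynamics whose energy density has a positive Hessian at the horizon. The coefficient $C$ in $S=A_H/4+C\ln A_H+\cdots$ is found in closed form for an $AdS_2\times S^2$ horizon with arbitrary electric and magnetic charges. It includes gravitons, photons, their mixing and the zero modes, and it is exact in the nonlinearity. It depends only on the ratio of the two radii and on the two tangential speeds of light at the horizon. We prove that $C\le-241/45$, so that no theory of this class exceeds the Reissner-Nordstr\"om value. Equality holds precisely when the radii are equal and both speeds are one. For the extremal regular black hole of Ay\'on-Beato, Garc\'{\i}a and Bronnikov, to which the entropy function was once thought not to apply, we obtain $C\simeq-5.397$. The Bardeen, Hayward, Born-Infeld and ModMax cases are also evaluated.

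\vspace{3mm}
\noindent PACS numbers: 04.70.Dy, 04.62.+v, 04.40.Nr\\
\noindent Keywords: Regular black hole; Nonlinear electrodynamics; Quantum entropy function
\end{titlepage}

\section{Introduction}

The entropy of an extremal black hole is expected to be a property of its near horizon region. Regular black holes (RBHs)~\cite{Bardeen,Hayward} put this expectation to a test, since their matter sector is designed to change the deep interior. Many of them solve Einstein gravity coupled to nonlinear electrodynamics (NED)~\cite{ABG,Bron,mono}. For the magnetic solution of Ay\'on-Beato, Garc\'{\i}a and Bronnikov (ABGB)~\cite{ABG,Bron}, the extremal limit is known exactly and has an $AdS_2\times S^2$ throat~\cite{Mat}.

Myung, Kim and Park~\cite{MKP} applied Sen's entropy function~\cite{Sen05} to this solution. They concluded that the nonlinearity prevents it from fixing the entropy, and they suggested that the method is sensitive to the nature of the center (see also~\cite{MKP2}). Goldstein and Yavartanoo~\cite{GY} then showed that the method does give the Bekenstein-Hawking entropy when the coupling is held fixed. This settled the classical question.

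The entropy function also has a quantum version~\cite{Sen08}, whose first prediction is a term $C\ln A_H$, with $A_H$ the horizon area~\cite{BGS}. Sen found $C=-241/45$ for the extremal Reissner-Nordstr\"om (RN) black hole~\cite{Sen11}. The calculation was extended to Kerr-Newman in~\cite{BPS}, and to Einstein-Maxwell theory with a cosmological constant by David, Godet, Liu and Pando Zayas~\cite{DGLP}. These works rely on a kinetic operator of Laplace type. In NED the two photon polarizations have their own light cones, and the standard heat kernel formula is not available. Heat kernel methods for the nonlinear gauge field itself have been developed in~\cite{BGP}. For an extremal RBH, however, both the nonlinearity and the graviton-photon mixing are of order one at the horizon. To our knowledge, $C$ has not been computed there, or in any other gravitating NED.

In this paper we compute $C$ for a general NED and general charges. The key observation is that the quadratic action differs from that of an Einstein-Maxwell theory only by a quadratic form in two gauge invariant scalars. The ratio of the one-loop determinants is therefore a $2\times2$ determinant, which we evaluate exactly. Our results are the closed formula (\ref{main}) and the sharp bound (\ref{bound}), $C\le-241/45$. In particular, near horizon data fix both the classical entropy of an extremal RBH and its leading quantum correction.

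\section{Charged extremal RBH}

We first collect the classical facts in a form valid for every NED. In Planck units the action is
\begin{equation}\label{action}
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\left[R+4L\right],
\end{equation}
where $L$ is a function of the two electromagnetic invariants. A non-null field strength splits the tangent space into a timelike and a spacelike plane. We call their metrics $g_1,g_2$ and their area forms $\epsilon_1,\epsilon_2$, so that
\begin{equation}
g=g_1+g_2,\qquad F=E\,\epsilon_1+B\,\epsilon_2 .
\end{equation}
The scalars $E,B$ may be used in place of the invariants. Maxwell theory has $L=(E^2-B^2)/2$. Define
\begin{equation}
D=\frac{\p L}{\p E},\qquad H=-\frac{\p L}{\p B},\qquad \rho=ED-L,\qquad p=HB+L .
\end{equation}
With no symmetry assumed, the field equations read
\begin{equation}\label{eom}
d(E\epsilon_1+B\epsilon_2)=0,\qquad d(H\epsilon_1-D\epsilon_2)=0,\qquad
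{\rm Ric}=-2p\,g_1+2\rho\,g_2 .
\end{equation}
In terms of $\X=(D,B)$ and $\Y=(E,H)$ one has
\begin{equation}\label{first}
d\rho=\Y\cdot d\X,\qquad dp=\X\cdot d\Y,\qquad \mu\equiv\X\cdot\Y=\rho+p .
\end{equation}
We assume that $L$ is smooth near the horizon values of the fields, with $\p_E^2L\neq0$. Then $\rho$, which is $4\pi$ times the energy density, is a function of $\X$.

Consider the near horizon metric
\begin{equation}
ds^2=v_1\left(-r^2dt^2+\frac{dr^2}{r^2}\right)+v_2\,d\Omega_2^2
\end{equation}
with charges $\mathbf{Q}=(Q_e,Q_m)=v_2\X$. After the electric field is eliminated, the entropy function is
\begin{equation}
{\cal F}=\pi\left[v_2-v_1+2v_1v_2\,\rho(\mathbf{Q}/v_2)\right].
\end{equation}
Its extremum fixes the Gauss curvatures of the two factors and the entropy,
\begin{equation}\label{attr}
K_1\equiv-\frac1{v_1}=-2p,\qquad K_2\equiv\frac1{v_2}=2\rho,\qquad {\cal F}=\pi v_2=\frac{A_H}{4}.
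\end{equation}
Note that $\mu=(K_2-K_1)/2$ is positive.

Three numbers will characterize the horizon. The first is $\sigma=v_1/v_2$. To define the others, let $J(u_1,u_2)=(u_2,-u_1)$ and decompose small changes of the fields as
\begin{equation}\label{basis}
\delta\X=b_1\X+b_2J\Y,\qquad \delta\Y=e_1\Y+e_2J\X .
\end{equation}
These two bases are dual to each other up to the factor $\mu$. If $\rho''$ denotes the Hessian of $\rho(\X)$, the relation $\delta\Y=\rho''\delta\X$ becomes
\begin{equation}\label{N}
e=Nb,\qquad N=\frac1\mu
\begin{pmatrix}\X\cdot\rho''\X&\X\cdot\rho''J\Y\\ \X\cdot\rho''J\Y&J\Y\cdot\rho''J\Y\end{pmatrix}.
\end{equation}
We call the eigenvalues of this symmetric matrix $n_\pm$. Our only further assumption is that $\rho''$ is positive definite at the horizon, or equivalently $n_\pm>0$. For a magnetic solution of a theory that depends on $F_{\mu\nu}F^{\mu\nu}$ alone, $\rho''$ is diagonal and $\p_D^2\rho=B/H$. Hence
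\begin{equation}\label{mag}
\frac1\sigma=\frac{B\,\p_B\rho}{\rho}-1,\qquad n_+=1,\qquad n_-=\frac{B\,\p_B^2\rho}{\p_B\rho}.
\end{equation}

The ABGB theory is of this kind, with $\rho=\frac12B^2\cosh^{-2}\xi$ and $\xi=a\sqrt B$. Its solution of magnetic charge $Q$ is regular when the mass is $M=Q^{3/2}/2a$. It is also extremal when $a^2=w_0Q$, where $w_0e^{w_0}=1/e$, so $w_0\simeq0.27846$~\cite{Mat,GY}. The second of Eqs.~(\ref{attr}) then reads $\sqrt{w_0}\cosh\xi=\xi$. Its root with $v_1>0$ is $\xi=(1+w_0)/2$, for which
\begin{equation}
\xi\tanh\xi=\frac{1-w_0}{2},\qquad \frac{\xi^2}{\cosh^2\xi}=w_0,\qquad v_2=\frac{4w_0Q^2}{(1+w_0)^2}.
\end{equation}
Eq.~(\ref{mag}) gives $1/\sigma=1-\xi\tanh\xi$, and therefore
\begin{equation}\label{abgb}
\sigma=\frac{2}{1+w_0},\qquad
n_-=\frac1\sigma-\frac{\xi\tanh\xi+\xi^2\cosh^{-2}\xi}{2(2-\xi\tanh\xi)}
=\frac{(1+w_0)(2+w_0)}{2(3+w_0)}>0 .
\end{equation}

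A logarithmic correction refers to a definite large charge limit. As in~\cite{DGLP}, we scale all classical lengths together,
\begin{equation}\label{scale}
\mathbf{Q}\to\lambda\mathbf{Q},\qquad L(E,B)\to\lambda^{-2}L(\lambda E,\lambda B),\qquad v_i\to\lambda^2v_i ,
\end{equation}
which leaves $\sigma$ and $n_\pm$ unchanged. For the extremal ABGB black hole there is no other choice, because regularity ties $a^2$ to $Q$.

\section{Fluctuations of extremal RBH}

Perturbations of spherical black holes in NED have been studied in particular gauges in~\cite{MS,NYS}, and on the throat of a Hayward-type model in~\cite{PGZG}. For the determinant we need an equation that holds for all multipoles, for dyons, and in the presence of sources. We derive it from Eqs.~(\ref{eom}) and (\ref{first}) without fixing a gauge and without using $e=Nb$.

Indices $a,b$ refer to $AdS_2$ and $i,j$ to $S^2$, with $\epsilon^{ab}\epsilon_{ab}=-2$ and $\epsilon^{ij}\epsilon_{ij}=2$. We write
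\begin{equation}
x=-\nabla^a\nabla_a,\qquad y=-\nabla^i\nabla_i
\end{equation}
for the scalar Laplacians of the two factors. A coframe adapted to the perturbed planes changes by
\begin{equation}
\delta\theta^a=\tfrac12h^a{}_b\theta^b+\alpha^a{}_i\theta^i,\qquad
\delta\theta^i=\tfrac12h^i{}_j\theta^j+\beta_a{}^i\theta^a ,
\end{equation}
where $h=\delta g$ and $h_{ai}=\alpha_{ai}+\beta_{ai}$. Eqs.~(\ref{first}) and (\ref{basis}) give $\delta\rho=\mu b_1$ and $\delta p=\mu e_1$.

We start with the diagonal blocks of the Einstein equation. Let
\begin{equation}
k_1[h]=\tfrac12\left(\nabla^a\nabla^bh_{ab}+(x-K_1)h^a{}_a\right)
\end{equation}
be the linearized Gauss curvature of the first factor. Inserting
$2\delta R_{\mu\nu}=2\nabla^\rho\nabla_{(\mu}h_{\nu)\rho}-\Box h_{\mu\nu}-\nabla_\mu\nabla_\nu h^\rho{}_\rho$,
the $(ab)$ block becomes
\begin{equation}\label{ab}
\nabla_{(a}\zeta_{b)}+\tfrac12y\,h_{ab}=\nu\,g_{ab},
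\end{equation}
where $\zeta_b=\nabla^ih_{bi}-\frac12\nabla_bh^i{}_i$ and $\nu=-2\mu e_1-k_1[h]$. Its trace is
\begin{equation}\label{nu}
2\nu=\nabla^a\nabla^ih_{ai}+\tfrac12x\,h^i{}_i+\tfrac12y\,h^a{}_a .
\end{equation}
The operator $k_1$ commutes with $y$. It annihilates $\nabla_{(a}\zeta_{b)}$ because $K_1$ is constant, and it sends $\nu g_{ab}$ to $\frac12(x-2K_1)\nu$. Applying it to Eq.~(\ref{ab}) gives $y\,k_1[h]=(x-2K_1)\nu$, which is the first of the relations
\begin{equation}
(x+y-2K_1)\nu=-2\mu\,y\,e_1,\qquad (x+y-2K_2)\nu=2\mu\,x\,b_1 .
\end{equation}
The second follows in the same way from the $(ij)$ block, with $2\mu b_1$ in place of $-2\mu e_1$. It contains the same $\nu$, since Eq.~(\ref{nu}) is symmetric in the two factors. Eliminating $\nu$, we find ${\cal A}b_1+{\cal B}e_1=0$, where
\begin{equation}
{\cal A}=x(x+y-2K_1),\qquad {\cal B}=y(x+y-2K_2).
\end{equation}

Next, the mixed block is
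\begin{align}
&\nabla^b(\nabla_ah_{bi}-\nabla_bh_{ai})+\nabla^j(\nabla_ih_{aj}-\nabla_jh_{ai})\nonumber\\
&\qquad+\nabla_a\nabla^jh_{ij}+\nabla_i\nabla^bh_{ab}-\nabla_a\nabla_ih^\rho{}_\rho
=2K_1\alpha_{ai}+2K_2\beta_{ai}.\label{ai}
\end{align}
We apply the double curl $c[h]=\epsilon^{ab}\epsilon^{ij}\nabla_a\nabla_ih_{bj}$. The first line gives $(x+y)c[h]$ and the three gradient terms drop out. Thus
\begin{equation}\label{curl}
(x+y-2K_1)\,c[\alpha]+(x+y-2K_2)\,c[\beta]=0 .
\end{equation}
Now let $G=H\epsilon_1-D\epsilon_2$, and let a bar mark background values. The two-forms $(\bar DF+\bar BG)/\bar\mu$ and $(\bar HF-\bar EG)/\bar\mu$ are closed. To first order they equal
\begin{equation}\label{closed}
(1+e_1)\epsilon_1-b_2\epsilon_2,\qquad e_2\epsilon_1+(1+b_1)\epsilon_2 .
\end{equation}
The perturbed area forms have mixed components $(\epsilon_1)_{ai}=\epsilon_{ab}\alpha^b{}_i$ and $(\epsilon_2)_{ia}=\epsilon_{ij}\beta_a{}^j$. The $(aij)$ component of the first closure condition and the $(abi)$ component of the second are therefore
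\begin{equation}
\nabla_ab_2+\epsilon_{ab}\epsilon^{ij}\nabla_i\alpha^b{}_j=0,\qquad
\nabla_ie_2+\epsilon_{ij}\epsilon^{ab}\nabla_a\beta_b{}^j=0 .
\end{equation}
Their divergences give $c[\alpha]=x\,b_2$ and $c[\beta]=y\,e_2$, so Eq.~(\ref{curl}) reads ${\cal A}b_2+{\cal B}e_2=0$. Both components thus obey one master equation,
\begin{equation}\label{master}
{\cal A}\,b+{\cal B}\,e=0 .
\end{equation}

Without sources we have $e=Nb$, and the eigencomponents of $b$ are annihilated by $P_{n_\pm}$, where
\begin{equation}\label{P}
P_n={\cal A}+n{\cal B}=(x+y)(x+ny)-2(K_1x+nK_2y).
\end{equation}
The factor $x+ny$ identifies $n_\pm$ as the squared speeds of the two photon polarizations along $S^2$. For $n=v_1=v_2=1$ and $y=l(l+1)$, the roots are $-x=l(l-1)$ and $(l+1)(l+2)$. These are the familiar squared masses on the RN throat.

We now turn Eq.~(\ref{master}) into a determinant. Introduce the reference theory
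\begin{equation}
L_0=\tfrac12\kappa_1(E^2-B^2)+\kappa_2EB-\kappa_0,\qquad
\kappa_1=\frac{\bar\mu}{\bar E^2+\bar B^2}>0,\quad
\kappa_2=\frac{\bar D\bar B-\bar H\bar E}{\bar E^2+\bar B^2},
\end{equation}
with $\kappa_0$ chosen so that $L_0=L$ at the horizon. The first derivatives of $L_0$ and $L$ also agree there, so the two theories share the background. Since $EB$ is a total derivative, $L_0$ describes Einstein-Maxwell theory with cosmological constant $2\kappa_0$. Its Hessian $\rho_0''$ has unit determinant and maps $\X$ to $\Y$. From $\rho_0''J\rho_0''=J$ it also maps $J\Y$ to $J\X$, and hence its matrix $N$ is the identity.

Let $\psi=(h_{\mu\nu},\delta A_\mu)$, and let $u=(\delta E,\delta B)=V\psi$ to linear order. Because $L-L_0$ vanishes to first order, its whole contribution to the quadratic action is $\frac12u^T{\cal M}u$, with the constant matrix ${\cal M}=L''-L_0''$. We add the same de Donder and Lorenz gauge fixing terms in both theories. The ghosts are then the same, and the kinetic operators are related by
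\begin{equation}
\Delta=\Delta_0+V^T{\cal M}V .
\end{equation}

On Euclidean $AdS_2\times S^2$, where an electric field is continued in the usual way, the normalizable modes are of two kinds~\cite{CH,Sen11}. The continuous modes are built from scalar eigenfunctions with $x\ge1/(4v_1)$ and $y=l(l+1)/v_2$. On them $\Delta$ and $\Delta_0$ are finite matrices for each $(x,y)$. The discrete modes are built from harmonic one-forms $\omega_a$ and transverse traceless tensors on $AdS_2$. No $AdS_2$ scalar can be formed linearly from these, so $V=0$ and $\Delta=\Delta_0$ on them.

The ghost operator is triangular. Its diagonal entries are $x+y-2K_1$ on vectors along $AdS_2$ (with $x=0$ for $\omega_a$), $x+y-2K_2$ on vectors along $S^2$ (with $l\ge1$), and $x+y$ on the $U(1)$ ghost. All of them are positive. A normalizable solution of the gauge fixed equations with a gauge invariant source term therefore satisfies the gauge conditions, and hence the original equations.

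Add such a term, $j\cdot u$, to $L_0$. The response is $u=-V\Delta_0^{-1}V^Tj$. Eqs.~(\ref{eom}) and (\ref{first}) still hold to first order, now with $(\delta D,-\delta H)=L_0''u+j$. Thus $b$ and $e$ are linear in $u$ and $j$ with constant coefficients, and Eq.~(\ref{master}) takes the form
\begin{equation}
\mathsf{U}u+\mathsf{W}j=0,\qquad\mbox{so that}\qquad V\Delta_0^{-1}V^T=\mathsf{U}^{-1}\mathsf{W}.
\end{equation}
Two special choices of $j$ give all we need. For $j=0$ one has $e=b=T_0u$, and so $\mathsf{U}=P_1T_0$. For $j={\cal M}u$ the constitutive relation is that of $L$, so $b=Tu$, $e=NTu$, and $\mathsf{U}+\mathsf{W}{\cal M}=({\cal A}+{\cal B}N)T$. Here $T_0$ and $T$ are constant invertible matrices, with $\det T/\det T_0=\p_E^2L/\kappa_1$. On each continuous block we obtain
\begin{equation}\label{det}
\frac{\det\Delta}{\det\Delta_0}=\det\left(1+V\Delta_0^{-1}V^T{\cal M}\right)
=\frac{\det(\mathsf{U}+\mathsf{W}{\cal M})}{\det\mathsf{U}}
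=\frac{\p_E^2L}{\kappa_1}\,\frac{P_{n_+}P_{n_-}}{P_1^2}.
\end{equation}
The first equality is the device used for double-trace deformations in~\cite{GK}. The derivation applies at large $x$, where $\Delta_0$ is invertible, and extends to all $x$ because both sides are rational. It includes $l=0$ and $l=1$. Each $P_n$ with $n>0$ is positive on the continuous modes, since ${\cal A}>0$ and ${\cal B}\ge0$ there.

\section{Quantum entropy of extremal RBH}

We use the standard one-loop rules of the quantum entropy function~\cite{Sen11,DGLP}. The area of $AdS_2$ is replaced by its regularized value $-2\pi v_1$, and
\begin{equation}\label{rule}
S=\frac{A_H}{4}+C\ln A_H+O(1),\qquad C=C_{\rm loc}+\tfrac12{\cal N}_g .
\end{equation}
Here $C_{\rm loc}$ is the coefficient of $\ln(1/\varepsilon)$ in the logarithm of the one-loop partition function, ghosts included, where $\varepsilon$ is a squared cutoff length. The number ${\cal N}_g$ is the regularized number of metric zero modes. Zero modes of the gauge field make no net contribution in four dimensions.

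Let us count the zero modes first. The determinant of a continuous block vanishes at most at isolated values of $x$, so a normalizable zero mode must be discrete. Then $b$, $e$, $\nu$, $h^a{}_a$ and $h_{ij}$ all vanish. Closure of the forms (\ref{closed}) says that $\alpha$ is curl free and $\beta$ is divergence free on $S^2$. Hence $\alpha_{ai}=\omega_a\nabla_iY_{lm}$, which a normalizable diffeomorphism removes, and $\beta_{ai}=\omega'_a\epsilon_{ij}\nabla^jY_{lm}$. Eqs.~(\ref{ab}) and (\ref{ai}) reduce to
\begin{equation}
y\,h_{ab}=0,\qquad \left[l(l+1)-2\right]\beta_{ai}=0 .
\end{equation}
Up to gauge transformations, this leaves the transverse traceless tensors with $l=0$ and three families of vector modes with $l=1$. Since $\delta F$ is now determined, the only other freedom is $\delta A_a=\omega_a$. All of these are generated by non-normalizable gauge parameters, so they are indeed zero modes. They are exactly those of the RN throat. Per unit area of $AdS_2$, the tensors number $3/(2\pi v_1)$ and the one-forms $1/(2\pi v_1)$~\cite{CH,Sen11}. Therefore
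\begin{equation}\label{zm}
{\cal N}_g=-3-3=-6 .
\end{equation}

For the reference theory, $C_{\rm loc}=\frac12\int\sqrt g\,a_4$. The on-shell heat kernel coefficient, including ghosts, is~\cite[Eq.~(B.40)]{DGLP}
\begin{equation}\label{a4}
(4\pi)^2a_4=-\frac{53}{45}E_4+\frac{137}{60}W^2-\frac{13}{36}R^2 ,
\end{equation}
where $E_4$ is the Euler density and $W$ the Weyl tensor. This is a polynomial identity in the background, valid for either sign of the cosmological constant. In our case $E_4=8K_1K_2$, $W^2=\frac43(K_1+K_2)^2$, $R=2(K_1+K_2)$, and the regularized volume is $-8\pi^2v_1v_2$. With $\tau=\ln\sigma$ this gives
\begin{equation}\label{C0}
C^{(0)}_{\rm loc}=-\frac45\cosh\tau-\frac{14}{9}.
\end{equation}

It remains to find the logarithmic divergence of $-\frac12{\rm Tr}$ of the logarithm of the ratio (\ref{det}). The logarithmic divergence of an elliptic determinant is a Wodzicki residue. It does not depend on the cutoff function and is additive under products~\cite{Scott}. We may thus insert $\chi(\varepsilon(x+y))$, where $\chi$ is smooth, has compact support, and equals one near zero. On a factor of curvature $K$, the trace per unit area of a smooth, rapidly decreasing function $\phi$ of the Laplacian is
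\begin{equation}\label{weyl}
{\rm tr}\,\phi(\varepsilon x)=\frac1{4\pi}\left[\frac1\varepsilon\int_0^\infty\phi+\frac K3\phi(0)-\frac{\varepsilon K^2}{15}\phi'(0)+O(\varepsilon^2)\right].
\end{equation}
This follows from the Euler-Maclaurin formula on $S^2$, and from the spectral density $\tanh(\pi\sqrt{v_1x-1/4})\,dx/4\pi$ on $AdS_2$. For an exponential it is the usual heat kernel expansion.

The constant factor in Eq.~(\ref{det}) produces no logarithm. For the other factors, consider
\begin{equation}
f=\ln\frac{P_n}{(x+y)^2}=f_0+f_1+f_2+O\left((x+y)^{-3}\right),
\end{equation}
where $f_k$ is homogeneous of degree $-k$:
\begin{equation}
f_0=\ln\frac{x+ny}{x+y},\qquad f_1=-\frac{2(K_1x+nK_2y)}{(x+y)(x+ny)},\qquad f_2=-\frac12f_1^2 .
\end{equation}
The coefficient of $\ln(1/\varepsilon)$ in ${\rm Tr}[\chi f]$ is the $\varepsilon^0$ term of ${\rm Tr}[\varphi(\varepsilon(x+y))f]$, with $\varphi(t)=-t\chi'(t)$. This function vanishes near $t=0$ and obeys $\int\varphi\,dt/t=1$. The remainder in $f$ contributes $O(\varepsilon)$. Each $\varphi f_k$ is smooth on the closed quadrant, so Eq.~(\ref{weyl}) applies in both variables. Terms evaluated at $x=y=0$ vanish, and terms with $\varphi'$ integrate to zero. The coefficient is therefore $-\frac12v_1v_2\,{\cal I}(n)$, with
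\begin{align}
{\cal I}(n)&=\int_0^1f_2(1-t,t)\,dt+\frac{K_1}{3}f_1(0,1)+\frac{K_2}{3}f_1(1,0)
-\frac{K_1^2}{15}\p_xf_0(0,1)-\frac{K_2^2}{15}\p_yf_0(1,0)\nonumber\\
&=-2\int_0^1\left[K_1(1-z)+K_2z\right]^2dt-\frac43K_1K_2
-\frac{K_1^2}{15}\left(\frac1n-1\right)-\frac{K_2^2}{15}(n-1),
\end{align}
where $z=nt/(1-t+nt)$. Eq.~(\ref{det}) then gives
\begin{equation}\label{diff}
C_{\rm loc}=C^{(0)}_{\rm loc}+\frac{v_1v_2}{4}\sum_\pm\left[{\cal I}(n_\pm)-{\cal I}(1)\right].
\end{equation}

To evaluate the integrals, put $n=e^{2s}$ and define the even functions
\begin{equation}
q(s)=\frac{s\cosh s-\sinh s}{\sinh^3s},\qquad
\gamma(s)=\frac{2}{15}\cosh s+\frac{1-q(s)}{\cosh s},
\end{equation}
with $q(0)=1/3$ and $\gamma(0)=4/5$. From $\int_0^1z\,dt=\frac{n}{n-1}-\frac{n\ln n}{(n-1)^2}$ and $n\,\p_nz=z(1-z)$ one finds
\begin{equation}
\int_0^1z(1-z)\,dt=\frac q2,\qquad
\int_0^1z^2dt=\frac{e^{s}(1-q)}{2\cosh s},\qquad
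\int_0^1(1-z)^2dt=\frac{e^{-s}(1-q)}{2\cosh s}.
\end{equation}
Since $v_1v_2K_1^2=e^{-\tau}$, $v_1v_2K_2^2=e^{\tau}$ and $v_1v_2K_1K_2=-1$, it follows that
\begin{equation}\label{I}
v_1v_2\,{\cal I}(n)=\frac43+\frac4{15}\cosh\tau-2\gamma(s)\cosh(s+\tau)+2q(s).
\end{equation}
Combining Eqs.~(\ref{rule}), (\ref{zm}), (\ref{C0}), (\ref{diff}) and (\ref{I}), we arrive at our main formula,
\begin{equation}\label{main}
\boxed{\;C=-\frac{44}{9}-\frac12\sum_\pm\Big[\gamma(s_\pm)\cosh(s_\pm+\tau)-q(s_\pm)\Big]\;}
\end{equation}
where $s_\pm=\frac12\ln n_\pm$ and $\tau=\ln(v_1/v_2)$.

For $s_\pm=\tau=0$ this returns Sen's value $-241/45$. The derivation also contains a less obvious check. The two terms ${\cal I}(1)$ in Eq.~(\ref{diff}), together with the $\frac4{15}\cosh\tau$ in ${\cal I}(n_\pm)$, supply $+\frac45\cosh\tau$. This cancels the first term of Eq.~(\ref{C0}). Hence the operator $P_1^2$ reproduces the entire dependence on the radii of the coefficient (\ref{a4}), which was obtained by an unrelated covariant calculation.

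We next derive the bound. Let $\eta(s)=\gamma(s)-q(s)-7/15$, so that Eq.~(\ref{main}) becomes
\begin{equation}\label{squares}
C=-\frac{241}{45}-\frac12\sum_\pm\Big\{\gamma(s_\pm)\left[\cosh(s_\pm+\tau)-1\right]+\eta(s_\pm)\Big\}.
\end{equation}
Substituting the definitions of $q$ and $\gamma$ gives
\begin{equation}
\frac{\sinh^3s}{1+\cosh s}\,\eta(s)=\frac{\sinh s}{15}\left(2\cosh^2s-9\cosh s+22\right)-s .
\end{equation}
The right hand side vanishes at $s=0$, and its derivative is $\frac25(\cosh s-1)^3$. Thus
\begin{equation}
\eta(s)=\frac{2(1+\cosh s)}{5\sinh^3s}\int_0^s(\cosh t-1)^3\,dt ,
\end{equation}
which is positive for $s\ne0$ and behaves as $s^4/70$ for small $s$. Because $q>0$, we also have $\gamma>0$. Every term in the braces of Eq.~(\ref{squares}) is therefore nonnegative, and
\begin{equation}\label{bound}
\boxed{\;C\le-\frac{241}{45},\quad\mbox{with equality if and only if } v_1=v_2 \mbox{ and } n_+=n_-=1.\;}
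\end{equation}

The bound cannot be lowered by restricting to RBHs. To see this, take $\rho=B^2/2$ up to a field slightly above $1/Q$. Continue it smoothly to a constant at large $B$, in such a way that $\int_0^Qr^2\rho(Q/r^2)\,dr=Q/2$. The mass function $m(r)=\int_0^r r'^2\rho(Q/r'^2)\,dr'$ then describes a regular center inside an exactly extremal RN horizon.

Finally, we evaluate Eq.~(\ref{main}) in the standard models. For the extremal ABGB black hole, Eq.~(\ref{abgb}) gives
\begin{equation}
S=\frac{4\pi w_0Q^2}{(1+w_0)^2}+C_{\rm ABGB}\ln Q^2+O(1),
\end{equation}
\begin{equation}
C_{\rm ABGB}=-\frac{85}{18}-\frac25\cosh\tau-\frac12\left[\gamma(s)\cosh(s+\tau)-q(s)\right]\simeq-5.397 ,
\end{equation}
with $e^\tau=2/(1+w_0)$ and $e^{2s}=(1+w_0)(2+w_0)/(6+2w_0)$. The RN value is about $-5.356$.

The Bardeen and Hayward metrics are magnetic solutions~\cite{mono} with $B=Q/r^2$ and a core radius $r_0$. For Bardeen, $\rho\propto(r^2+r_0^2)^{-5/2}$ and the extremal horizon lies at $r^2=2r_0^2$. Eq.~(\ref{mag}) gives $(\sigma,n_-)=(3/2,1/3)$. For Hayward, $\rho\propto(r^3+r_0^3)^{-2}$ and $r^3=2r_0^3$, so $(\sigma,n_-)=(1,1/2)$. We obtain
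\begin{equation}
C_{\rm Bardeen}=\frac{45}{16}\ln3-\frac{509}{60}\simeq-5.393,\qquad
C_{\rm Hayward}=12\ln2-\frac{4931}{360}\simeq-5.379 .
\end{equation}

Singular black holes are covered as well. Born-Infeld theory with critical field $B_0$ has $\rho=B_0^2(\Gamma-1)$, where $\Gamma=\sqrt{1+\X^2/B_0^2}$. Eqs.~(\ref{attr}) and (\ref{N}) give $\sigma=\Gamma$ and $n_\pm=\Gamma^{-2}$, with $v_{1,2}=\mathbf{Q}^2\pm1/(4B_0^2)$ as in~\cite{HHK}. Hence $s_\pm=-\tau$ and
\begin{equation}\label{BI}
C_{\rm BI}=-\frac{241}{45}-\eta\left(\ln\frac{4B_0^2\mathbf{Q}^2+1}{4B_0^2\mathbf{Q}^2-1}\right).
\end{equation}
ModMax theory~\cite{ModMax} with parameter $\gamma_0$ has $\rho=\frac12e^{-\gamma_0}\X^2$. Here $\sigma=n_+=1$ and $n_-=e^{-2\gamma_0}$, so
\begin{equation}
C_{\rm ModMax}=-\frac{253}{45}-\frac{1}{15}\cosh^2\gamma_0+q(\gamma_0).
\end{equation}
This theory is conformal, and the scaling (\ref{scale}) acts on its charges alone.

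\section{Discussions}

We have obtained the logarithmic term in the entropy of an extremal $AdS_2\times S^2$ horizon for every NED whose energy density has a positive Hessian there. The classical entropy and the radii are fixed by $\rho$ and its first derivatives at the horizon. The logarithmic term needs only the second derivatives in addition. Hence the sensitivity to the center suggested in~\cite{MKP} is absent at one loop, as it is classically~\cite{GY}. Two theories that agree near the horizon field strength give the same $C$, even if only one of them has a regular center.

The nonlinearity does leave a trace that the geometry misses. The extremal Hayward black hole has $v_1=v_2$, so its near horizon metric is that of RN. Its coefficient is nevertheless smaller, because one photon polarization travels more slowly along the horizon. Born-Infeld theory has a distinguished place. For given light speeds it sits at the value of $v_1/v_2$ that maximizes $C$, and Eq.~(\ref{BI}) departs from the RN value only at order $(B_0|\mathbf{Q}|)^{-8}$.

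Three remarks delimit the result. First, $C$ is a one-loop coefficient, defined with the scaling (\ref{scale}) at fixed cutoff. If NED is replaced by a more complete theory below a length $\ell$, which may be much larger than the Planck length, our local term is $C_{\rm loc}\ln(A_H/\ell^2)$. Shorter wavelengths must then be treated in that theory. Second, we used the zero mode measure of~\cite{Sen11}. A small temperature lifts these modes and produces a temperature dependent factor~\cite{IMT}. The local coefficient $C_{\rm loc}=C+3$ and its bound $C_{\rm loc}\le-106/45$ do not depend on how the zero modes are treated. Third, convexity was needed only at the horizon. It fails in the core of the standard RBHs, where it causes an instability~\cite{DFT} on which our calculation has no bearing.

To summarize, the entropy function approach determines the entropy of an extremal RBH together with its logarithmic correction. In the whole class of theories considered here, the coefficient of that correction is at most the Reissner-Nordstr\"om value.

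\begin{thebibliography}{99}
\bibitem{Bardeen} J.~M.~Bardeen, in {\it Proceedings of GR5}, Tbilisi (1968).
\bibitem{Hayward} S.~A.~Hayward, Phys. Rev. Lett. {\bf 96} (2006) 031103 [gr-qc/0506126].
\bibitem{ABG} E.~Ay\'on-Beato and A.~Garc\'{\i}a, Phys. Lett. B {\bf 464} (1999) 25 [hep-th/9911174].
\bibitem{Bron} K.~A.~Bronnikov, Phys. Rev. D {\bf 63} (2001) 044005 [gr-qc/0006014].
\bibitem{mono} E.~Ay\'on-Beato and A.~Garc\'{\i}a, Phys. Lett. B {\bf 493} (2000) 149 [gr-qc/0009077]; Z.-Y.~Fan and X.~Wang, Phys. Rev. D {\bf 94} (2016) 124027 [arXiv:1610.02636].
\bibitem{Mat} J.~Matyjasek, Phys. Rev. D {\bf 70} (2004) 047504 [gr-qc/0403109].
\bibitem{MKP} Y.~S.~Myung, Y.-W.~Kim and Y.-J.~Park, {\it Entropy of an extremal regular black hole}, arXiv:0705.2478.
\bibitem{Sen05} A.~Sen, JHEP {\bf 09} (2005) 038 [hep-th/0506177].
\bibitem{MKP2} Y.~S.~Myung, Y.-W.~Kim and Y.-J.~Park, {\it New attractor mechanism for spherically symmetric extremal black holes}, arXiv:0707.1933.
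\bibitem{GY} K.~Goldstein and H.~Yavartanoo, {\it A note on non-linear electrodynamics, regular black holes and the entropy function}, arXiv:0711.3374.
\bibitem{Sen08} A.~Sen, {\it Quantum entropy function from $AdS_2/CFT_1$ correspondence}, arXiv:0809.3304.
\bibitem{BGS} S.~Banerjee, R.~K.~Gupta and A.~Sen, JHEP {\bf 03} (2011) 147 [arXiv:1005.3044].
\bibitem{Sen11} A.~Sen, {\it Logarithmic corrections to ${\cal N}=2$ black hole entropy: an infrared window into the microstates}, arXiv:1108.3842.
\bibitem{BPS} S.~Bhattacharyya, B.~Panda and A.~Sen, arXiv:1204.4061.
\bibitem{DGLP} M.~David, V.~Godet, Z.~Liu and L.~A.~Pando Zayas, {\it Non-topological logarithmic corrections in minimal gauged supergravity}, arXiv:2112.09444.
\bibitem{BGP} E.~I.~Buchbinder, D.~T.~Grasso and J.~R.~Pinelli, {\it Heat kernel approach to the one-loop effective action for nonlinear electrodynamics}, arXiv:2601.19339.
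\bibitem{MS} C.~Moreno and O.~Sarbach, Phys. Rev. D {\bf 67} (2003) 024028 [gr-qc/0208090].
\bibitem{NYS} K.~Nomura, D.~Yoshida and J.~Soda, {\it Stability of magnetic black holes in general nonlinear electrodynamics}, arXiv:2004.07560.
\bibitem{PGZG} A.~Pradhan, K.~Ghaderi, M.~Zeyauddin and A.~Gulhane, arXiv:2607.24982.
\bibitem{CH} R.~Camporesi and A.~Higuchi, J. Math. Phys. {\bf 35} (1994) 4217.
\bibitem{GK} S.~S.~Gubser and I.~R.~Klebanov, Nucl. Phys. B {\bf 656} (2003) 23 [hep-th/0212138].
\bibitem{Scott} S.~Scott, {\it The residue determinant}, Commun. Partial Differ. Equ. {\bf 30} (2005) 483.
\bibitem{HHK} T.~Hale, R.~A.~Hennigar and D.~Kubiz\v{n}\'ak, {\it Rotating extremal black holes in Einstein-Born-Infeld theory}, arXiv:2509.13099.
\bibitem{ModMax} I.~Bandos, K.~Lechner, D.~Sorokin and P.~K.~Townsend, Phys. Rev. D {\bf 102} (2020) 121703 [arXiv:2007.09092].
\bibitem{IMT} L.~V.~Iliesiu, S.~Murthy and G.~J.~Turiaci, {\it Revisiting the logarithmic corrections to the black hole entropy}, arXiv:2209.13608.
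\bibitem{DFT} A.~De Felice and S.~Tsujikawa, {\it Instability of nonsingular black holes in nonlinear electrodynamics}, arXiv:2410.00314.
\end{thebibliography}

\end{document}
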